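\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sums of inverse L\'evy subordinators]{Poisson coupling and all scaling limits for sums of inverse L\'evy subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A centered sum of independent inverse L\'evy subordinators with stationary increments is coupled with an infinite source Poisson process. Over long time intervals the uniform error is negligible compared with the fluctuations, for every subordinator with finite mean and every number of summands. This yields necessary and sufficient conditions for convergence under arbitrary norming and centering, and a description of all limit processes. In particular, the known convergence to fractional Poisson motion needs no condition on the small jumps, while its regular variation and growth conditions are necessary.
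\end{abstract}
\keywords{Long-range dependence, weak convergence, coupling, infinite source Poisson model, fractional Poisson motion.}

\maketitle

\section{Introduction and statement of results}

Each jump of a subordinator produces an interval of the same length on which the first passage time process $\{T_x\}$ is constant. We call these intervals \emph{flats}. If the subordinator has finite mean $\mu$ and a suitable random starting point, then $\{T_x\}$ has stationary increments, and long flats give it long memory. Take $m$ independent copies, called \emph{sources}. This paper determines the possible limits of
\[
\frac1b\sum_{i=1}^m\Big(T^i_{ax}-\frac{ax}{\mu}\Big),\quad x\ge0,
\]
as $a\to\infty$, with $m$ and $b$ varying arbitrarily.

Kaj and Martin-L\"of \cite{KML} studied this scheme when the tail of the L\'evy measure varies regularly with index $-(1+\beta)$, $0<\beta<1$, and the lower index of the subordinator exceeds $\beta$. They obtained fractional Brownian motion when $m$ grows fast and, as their main result, fractional Poisson motion when $m$ grows at a critical rate. The second limit had been found for renewal processes by Gaigalas and Kaj \cite{GK}. Dombry and Kaj \cite{DK13} treat heavy-tailed renewal processes and subordinators together by means of moment measures. The same limits, and stable L\'evy motion under slow growth, are known for on-off and infinite source Poisson models \cite{MRRS,KT,DK11}. Leipus, Pilipauskait\.e and Surgailis \cite{LPS} extended the finite-dimensional results to classes of regenerative inputs with power tails. These works start from a regularly varying tail and give sufficient conditions. Fractional Poisson motion is a Poisson integral, and Remark a) of \cite{KML} points out that a proof using this structure was missing.

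We give such a proof, assuming only $\mu<\infty$. The idea is as follows. Suppose that $\mu=1$ and that there is no drift. The flats of one source tile the half line, so the flats of all sources cover $[0,x]$ with total length exactly $mx$. Measured in the clock $\tau(x)=m^{-1}\sum_iT^i_x$, these flats arrive as a Poisson process. Their total length should therefore be close to $m\tau(x)+W(x)$, where $W$ is the centered workload of a Poisson system of flats. This suggests
\[
mx-\sum_{i=1}^mT^i_x\approx W(x).
\]
Writing a many-server system in terms of an infinite-server system is an idea from queueing theory, see Reed \cite{Reed}. Here the approximation is justified by a pathwise inequality which is strong enough for all time scales and all numbers of sources.

The rest of this section contains the model and the results. Section 2 treats the Poisson model. The coupling is constructed in Section 3, and the limit theorems are deduced in Section 4.

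\subsection{The inverse subordinator and the Poisson model}

Let $\{\widetilde X_t\}$, $\widetilde X_0=0$, be a subordinator with drift $d_0\ge0$ and L\'evy measure $\nu\ne0$, such that
\[
\mu=d_0+\int_0^\infty v\,\nu(dv)<\infty .
\]
Write $\bar\nu(y)=\nu(y,\infty)$ and
\[
h(y)=\frac1\mu\int_y^\infty\bar\nu(u)\,du,\qquad H(y)=\int_0^yh(u)\,du.
\]
Let $X_t=X_0+\widetilde X_t$, where the delay $X_0\ge0$ is independent of $\widetilde X$ and $P(X_0>y)=h(y)$, $y\ge0$. The process $T_x=\inf\{t\ge0:X_t>x\}$ has stationary increments and $E(T_x)=x/\mu$, see \cite{HS,KML}. It is continuous unless $\widetilde X$ is compound Poisson. For independent copies $T^i$, put
\[
Z_m(x)=mx-\mu\sum_{i=1}^mT^i_x .
\]

Let $N$ be a Poisson measure on $\R\times(0,\infty)$ with intensity $(m/\mu)\,ds\,\nu(dv)$, and let $\widetilde N$ be the compensated measure. A point $(s,v)$ represents the flat $[s,s+v)$. The centered infinite source Poisson process is
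\begin{equation}\label{W}
W_m(x)=\iint\big|[s,s+v)\cap[0,x]\big|\,\widetilde N(ds,dv).
\end{equation}

We will use the functions $\psi_y(v)=\int_0^y(v-u)_+\,du$, for which
\begin{equation}\label{psi}
H(y)=\frac1\mu\int\psi_y\,d\nu,\qquad \tfrac12v(v\wedge y)\le\psi_y(v)\le v(v\wedge y).
\end{equation}
For fixed $m$ and $a$, set $\phi(b)=maH(a\wedge b)/b^2$. Since $H$ is concave and increasing, $b\phi(b)$ is nonincreasing and $b^2\phi(b)$ is nondecreasing. The equation $\phi(B)=1$, that is,
\begin{equation}\label{B}
B^2=m\,a\,H(a\wedge B),
\end{equation}
has a unique positive solution $B=B(m,a)$. Finally, write $\|f\|_a=\sup_{0\le x\le a}|f(x)|$.

\subsection{Scaling limit theorems}

\begin{theorem}\label{thm1}
For every subordinator as above, $Z_m$ and $W_m$ can be coupled, for each $m$ and $a$, in such a way that
\[
\lim_{a\to\infty}\ \sup_{m\ge1}\ E\Big[1\wedge\frac{\|Z_m-W_m\|_a}{B(m,a)}\Big]=0 .
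\]
\end{theorem}

The scale $B$ is the true size of the fluctuations: as $a\to\infty$ the variables $Z_m(a)/B$ are tight, and no subsequence tends to zero in probability (Section 4.1).

Now take integers $m_n\ge1$, not necessarily unbounded, and numbers $a_n\to\infty$, $b_n>0$. After passing to a subsequence and replacing $b_n$ by a sequence asymptotic to a constant multiple of it, we are in the fast, intermediate or slow case:
\[
\mathrm{(F)}\ \ b_n/a_n\to\infty,\qquad \mathrm{(I)}\ \ b_n=a_n,\qquad \mathrm{(S)}\ \ b_n/a_n\to0 .
\]
Put $r_n=a_n\wedge b_n$ and
\[
Y_n(x)=\frac{Z_{m_n}(a_nx)}{b_n},\qquad G_n(y)=\frac{m_na_n}{b_n^2}\,H(r_ny).
\]

\begin{theorem}\label{thm2}
In each of the three cases, the finite-dimensional distributions of $Y_n$ converge if and only if $G_n(y)$ has a finite limit $G(y)$ for every $y>0$. Then
\begin{equation}\label{G}
G(y)=\frac{\sigma^2}2+\gamma y+\int\psi_y\,d\Pi
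\end{equation}
for unique $\sigma,\gamma\ge0$ and a unique measure $\Pi$ on $(0,\infty)$ with $\int (v\wedge v^2)\,\Pi(dv)<\infty$. The limit process $Y$ is as follows.
\begin{itemize}
\item[(F)] $Y$ is centered Gaussian with stationary increments and variance $2\int_0^xG(y)\,dy$.
\item[(I)] $Y(x)=\sigma V(x)+x(\zeta-\gamma)+W_\Pi(x)$. Here $V$ is standard Brownian motion, $\zeta$ is Poisson with mean $\gamma$, $W_\Pi$ is the integral (\ref{W}) with intensity $ds\,\Pi(dv)$, and the three are independent.
\item[(S)] $Y$ is the L\'evy process with
\[
\log Ee^{\ii\theta Y(1)}=-\ii\gamma\theta-\frac{\sigma^2\theta^2}2+\int(e^{\ii\theta v}-1-\ii\theta v)\,\Pi(dv).
\]
\end{itemize}
Moreover, $Y_n\Rightarrow Y$ in $D[0,x_0]$ for every $x_0>0$. In case {\rm(S)} this holds in the $M_1$ topology. In cases {\rm(F)} and {\rm(I)}, $Y$ is continuous and the convergence holds in $J_1$, and hence in $C[0,x_0]$ when $T$ is continuous.

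There is a single subordinator for which every triple $(\sigma,\gamma,\Pi)$ occurs in each of the three cases.
\end{theorem}

For $0<\beta<1$ let $\Pi_\beta(v,\infty)=v^{-1-\beta}$. Fractional Poisson motion is the process $Y_\beta=W_{\Pi_\beta}$. The process $cY_\beta(x/c)$ corresponds to $c^\beta\Pi_\beta$.

\begin{corollary}\label{cor}
{\rm i)} Let $\bar\nu$ be regularly varying at infinity with index $-(1+\beta)$, $0<\beta<1$, and put $\lambda_n=m_na_n\bar\nu(a_n)/\mu$. The following limits hold in the topologies of Theorem \ref{thm2}.
\begin{itemize}
\item If $\lambda_n\to\infty$ and $b_n=a_n\sqrt{\lambda_n}$, then $Y$ is fractional Brownian motion with variance $2x^{2-\beta}/(\beta(1-\beta)(2-\beta))$.
\item If $\lambda_n\to c^\beta\in(0,\infty)$ and $b_n=a_n$, then $Y(x)=cY_\beta(x/c)$.
\item If $\lambda_n\to0$ and $m_na_n\bar\nu(b_n)\to\mu$, then $Y$ is the centered stable L\'evy process with L\'evy measure $\Pi_\beta$.
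\end{itemize}

{\rm ii)} Let $\nu$ be arbitrary and let $a_m\to\infty$, $m=1,2,\dots$. A finite-dimensional limit of the whole sequence $Z_m(a_mx)/a_m$ is one of $\sigma V(x)$, $x(\zeta-\gamma)$ and $cY_\beta(x/c)$. It is $cY_\beta(x/c)$ if and only if $\bar\nu$ is regularly varying with index $-(1+\beta)$ and $ma_m\bar\nu(a_m)\to c^\beta\mu$.
\end{corollary}

The last theorem removes the restriction of centering by the mean.

\begin{theorem}\label{thm3}
In cases {\rm(F)} and {\rm(I)}, there are deterministic functions $e_n$ such that the finite-dimensional distributions of $Y_n-e_n$ converge if and only if those of $Y_n$ converge. In case {\rm(S)}, put $\nu_n(A)=m_na_n\nu(b_nA)/\mu$. Then such functions exist if and only if
\begin{equation}\label{cond3}
m_nh(a_n)\to0\quad\text{and}\quad (v\wedge1)^2\nu_n(dv)\to\sigma^2\delta_0(dv)+(v\wedge1)^2\Pi(dv)
\end{equation}
weakly as finite measures on $[0,\infty)$, for some $\sigma\ge0$ and some measure $\Pi$ on $(0,\infty)$. Under (\ref{cond3}),
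\[
\frac1{b_n}\Big(\frac{m_na_nx}{1-h(b_n)}-\mu\sum_{i=1}^{m_n}T^i_{a_nx}\Big)\Rightarrow\xi(x)
\]
in the $M_1$ topology, where $\xi$ is the L\'evy process with exponent
\[
-\frac{\sigma^2\theta^2}2+\int\big(e^{\ii\theta v}-1-\ii\theta(v\wedge1)\big)\,\Pi(dv).
\]
\end{theorem}

\paragraph{\bf Remarks}

{\bf a)} The first two items of Corollary \ref{cor} i) are Theorems 1 and 2 of \cite{KML} without the lower index condition. They now cover, for instance, compound Poisson subordinators and subordinators with drift. Part ii) shows that the remaining hypotheses of Theorem 2 in \cite{KML} cannot be weakened.

\smallskip
{\bf b)} In case (S) with $\Pi\ne0$, $M_1$ cannot be replaced by $J_1$, because $Y$ has upward jumps and $Y_n$ has none. The use of $M_1$ for the heavy-tailed Poisson model goes back to Resnick and van den Berg \cite{RB}. For a fixed number of sources, convergence of inverse processes to stable limits is classical \cite[Ch.~13]{Whitt}.

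\smallskip
{\bf c)} Theorem \ref{thm3} covers the boundary index $\beta=0$. If $\bar\nu$ is regularly varying with index $-1$, $m_nh(a_n)\to0$ and $m_na_n\bar\nu(b_n)\to\mu$, the limit is the asymmetric Cauchy process with $\Pi(v,\infty)=1/v$.

\smallskip
{\bf d)} Let $d_0=0$ and let $\nu$ be a probability measure with infinite variance. Then $T^i$ is a stationary renewal counting process $\mathcal N^i$ in which each renewal carries an independent standard exponential weight. Doob's inequality, applied conditionally on the renewals, gives $E\|\sum_i(T^i-\mathcal N^i)\|_a^2\le4ma/\mu$. This is $o(B^2)$ by (\ref{B}), since $H(\infty)=\infty$. So Theorem \ref{thm1}, and with it the convergence criterion of Theorem \ref{thm2}, also holds for sums of renewal processes. This extends \cite{GK} to every inter-renewal law with finite mean and infinite variance.

\section{Analysis of the Poisson model}

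Replacing $\widetilde X_t$ by $\widetilde X_{t/\mu}$, we assume from now on that $\mu=1$. We usually drop the indices $m$ and $n$. The letter $C$ denotes absolute constants. By (\ref{psi}) and the definition of $h$,
\begin{equation}\label{g}
g(y):=\int_{v>y}v\,\nu(dv)\le\min\{2H(y)/y,\ 2h(y/2)\}.
\end{equation}

For the proof of Theorem \ref{thm3} we need to let the subordinator depend on $n$. A sequence of subordinators with mean one is called \emph{admissible} if
\[
\lim_{y\to\infty}\sup_nh_n(y)=0,\qquad \inf_nH_n(1)>0 .
\]
A constant sequence is admissible. Sections 2, 3 and 4.1 apply to any admissible sequence. Since $a_n\to\infty$, for such a sequence
\begin{equation}\label{adm}
H(a)/a\to0,\qquad B^2\ge maH(1)\quad\text{for large }n .
\end{equation}
The second relation holds because eventually $\phi(1)\ge1$, so that $B\ge1$.

\subsection{Maximal inequalities}

Choose measurably a subinterval $J(v)$ of $[0,v)$, which is empty for $v>R$, where $0<R\le\infty$. We call
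\[
U(x)=\iint\Big(\int_0^x1_{\{y-s\in J(v)\}}\,dy\Big)\widetilde N(ds,dv),\quad x\in\R,
\]
a \emph{component of range} $R$. It is centered and continuous, and has stationary increments. The process $W$ itself is a component of range $\infty$. Let $\omega(U,\delta)$ be the modulus of continuity of $U$ on $[-a,3a]$.

\begin{lemma}\label{lemmax}
Let $U$ be a component of range $R$, and let $b\ge B$ and $0<\delta\le a$.
\begin{itemize}
\item[i)] $E\|U\|_x^2\le CmxH(x\wedge R)$ for all $x>0$.
\item[ii)] If $\delta\wedge R\le b$, then $E\,\omega(U,\delta)\le Cb\big[(\delta/a)^{1/4}+((\delta\wedge R)/b)^{1/2}\big]$.
\item[iii)] $E\|W\|_\delta\le Cb\,(\delta/a)^{1/2}$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}. The integrand defining $U(x)$ is at most $v\wedge x$, and its $ds$-integral is at most $vx$. By (\ref{psi}), the second and fourth cumulants of $U(x)$ satisfy
\[
\kappa_2\le2mxH(x\wedge R),\qquad \kappa_4\le(x\wedge R)^2\kappa_2 .
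\]

We next use the argument of Newman and Wright \cite{NW} for associated variables. Let $0=S_0,S_1,\dots,S_k$ be the values of $U$ on a partition of $[0,x]$, and let $A_j=\{\max_{l\le j}S_l\ge\lambda\}$, $\lambda>0$. Both $1_{A_j}$ and $S_{j+1}-S_j$ are increasing functions of $N$. By the Harris--FKG inequality \cite[Thm.~20.4]{LP}, their covariance is nonnegative. Hence
\[
E(S_k;A_k)=\sum_{j\le k}E(S_j;A_j\setminus A_{j-1})+\sum_{j<k}E(S_{j+1}-S_j;A_j)\ge\lambda P(A_k).
\]
The same holds for $-U$, with decreasing functions. As in the proof of Doob's inequality, it follows that $E\|U\|_x^p\le CE|U(x)|^p$ for $p=2,4$. This gives i).

Under the assumptions of ii), $mH(\delta\wedge R)\le b^2/a$, because $\phi(b)\le1$. Cover $[-a,3a]$ by $Ca/\delta$ intervals of length $\delta$. Since $EU(\delta)^4=3\kappa_2^2+\kappa_4$,
\[
E\,\omega(U,\delta)^4\le C\,\frac a\delta\Big[\frac{b^4\delta^2}{a^2}+(\delta\wedge R)^2\,\frac{b^2\delta}a\Big],
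\]
which gives ii).

If $b\ge a$, then iii) follows from i). If $b<a$, apply i) to the flats with $v\le b$. The other flats contribute a nondecreasing process minus its mean. The expected supremum of this part is at most $2m\delta g(b)\le4b\delta/a$, by (\ref{g}). \hfill$\Box$

\begin{lemma}\label{lemtight}
Suppose that $B=O(b)$. The processes $W(ax)/b$ are tight in $C[0,1]$ if $\liminf b/a>0$, and in $(D[0,1],M_1)$ if $b/a\to0$.
\end{lemma}

\noindent\textbf{Proof}. Multiplying $b$ by a constant, we may assume $b\ge B$, and in the first case also $b\ge a$. The first case then follows from Lemma \ref{lemmax} ii).

For the second case we use \cite[Thm.~12.12.3]{Whitt}. It requires stochastic boundedness of the supremum norm and small oscillations near the two endpoints, both of which follow from Lemma \ref{lemmax} iii) and stationarity. It also requires that, for $f=W/b$, the quantity
\begin{equation}\label{M1}
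\sup\big\{{\rm dist}\big(f(x_2),[f(x_1),f(x_3)]\big):\ 0\le x_1<x_2<x_3\le a,\ x_3-x_1\le\eta a\big\}
\end{equation}
be small in probability when $\eta$ is small and $n$ is large. Take $\eta=\epsilon^2$ and $R=\epsilon b$, where $0<\epsilon<1$. Let $U$ be the component consisting of the flats with $v\le R$. Then $W(x)$ is the sum of $U(x)-mg(R)x$ and a nondecreasing process. Hence (\ref{M1}) is at most
\[
b^{-1}\big(\omega(U,\eta a)+mg(R)\eta a\big).
\]
By Lemma \ref{lemmax} ii) and (\ref{g}), this has expectation at most $C\epsilon^{1/2}$. \hfill$\Box$

\subsection{Finite-dimensional distributions}

Put $\nu_n(A)=mar^2b^{-2}\nu(rA)$, which agrees with the notation of Theorem \ref{thm3} in case (S). Then $G_n(y)=\int\psi_y\,d\nu_n$. We regard $\pi_n=\psi_1\nu_n$ as a finite measure on the compact space $[0,\infty]$. Its total mass is $G_n(1)=\phi(b)$.

\begin{lemma}\label{lemfdd}
If $G_n(1)$ is bounded, then $G_n$ has a pointwise convergent subsequence. If $G_n\to G$, then $G$ has a unique representation (\ref{G}), and the finite-dimensional distributions of $W(ax)/b$ converge to those of the process $Y$ in Theorem \ref{thm2}. In each case the law of $Y$ determines $G$. If $G\ne0$, then $Y(1)$ is not almost surely zero, and in cases {\rm(F)} and {\rm(I)} it has positive variance.
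\end{lemma}

\noindent\textbf{Proof}. The ratio $\psi_y/\psi_1$ extends continuously to $[0,\infty]$, with values $1$ at $0$ and $y$ at $\infty$. So weak convergence
\[
\pi_n\to\pi=\tfrac12\sigma^2\delta_0+\psi_1\Pi+\gamma\delta_\infty
\]
implies $G_n\to G$, with $G$ as in (\ref{G}). The function $G$ determines $\pi$, since
\begin{equation}\label{Gprime}
G(0+)=\sigma^2/2,\qquad G'(y)=\gamma+\int(v-y)_+\,\Pi(dv).
\end{equation}
By compactness we get the first assertion, and we see that $G_n\to G$ is equivalent to $\pi_n\to\pi$.

Let $f=\sum_j\theta_j1_{[0,x_j]}$ and $\Psi(t)=e^{\ii t}-1-\ii t$. Put $p=r/b$, $q=r/a$ and $F(s,v)=\int_0^vf(s+qu)\,du$. A change of variables in (\ref{W}) gives
\begin{gather*}
\log E\exp\Big\{\ii\sum_j\theta_jW(ax_j)/b\Big\}=\int\Lambda_n\,d\pi_n,\\
\Lambda_n(v)=\frac1{p^2\psi_1(v)}\int_\R\Psi\big(pF(s,v)\big)\,ds .
\end{gather*}
In each case $\Lambda_n$ converges uniformly to a function $\Lambda$ that is continuous on $[0,\infty]$. As $v\to0$ we have $\psi_1(v)=v^2/2$, and $F(s,v)/v\to f(s)$ boundedly for almost every $s$. This gives $\Lambda(0)=-\int f^2$ in all cases.

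In case (I), $p=q=1$ and $\Lambda_n=\Lambda$ does not depend on $n$. For large $v$ we have $F(s,v)=\int f$ on an $s$-interval of length $v-O(1)$, and $F$ vanishes outside a further set of bounded length. Thus $\Lambda(\infty)=\Psi(\int f)$.

In case (F), $q=1$ and $p\to0$. As $F$ is bounded, $p^{-2}\Psi(pF)=-\frac12F^2(1+O(p))$ uniformly. So $\Lambda(v)=-\int F^2ds/(2\psi_1(v))$ and $\Lambda(\infty)=-\frac12(\int f)^2$.

In case (S), $p=1$ and $q\to0$. Put $\Lambda(v)=\int\Psi(vf(s))\,ds/\psi_1(v)$ and $\Lambda(\infty)=-\ii\int f$. It suffices to show that $\Lambda_n(v_n)\to\Lambda(v)$ whenever $v_n\to v\in[0,\infty]$. For finite $v$ this is dominated convergence. For $v=\infty$, use
\[
\Big|\int\Psi(F(s,v_n))\,ds+\ii v_n\!\int f\Big|=\Big|\int(e^{\ii F(s,v_n)}-1)\,ds\Big|\le2\big(\max_jx_j+qv_n\big)=o(v_n).
\]

Hence the exponent tends to $\int\Lambda\,d\pi$. For $f=1_{[0,x]}$ and $q=1$ we have $\int F^2ds=2\int_0^x\psi_y(v)\,dy$. With this identity, $\int\Lambda\,d\pi$ is the exponent of the stated process $Y$, and ${\rm Var}\,Y(x)=2\int_0^xG(y)\,dy$ in both cases (F) and (I). The last assertions follow from this formula and, in case (S), from uniqueness in the L\'evy--Khintchine formula. \hfill$\Box$

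\section{The coupling}

Let $\mathcal D_n$ be the infimum of $E[1\wedge(\|Z-W\|_a/B)]$ over all couplings. For fixed $a$ and $B$, this infimum defines a distance between laws on $D[0,a]$ that satisfies the triangle inequality, since couplings can be glued. Theorem \ref{thm1} is a special case of the following result.

\begin{proposition}\label{prop}
For every admissible sequence of subordinators, all $m_n\ge1$ and all $a_n\to\infty$, we have $\mathcal D_n\to0$.
\end{proposition}

By passing to subsequences, it suffices to treat $m_n\to\infty$ and constant $m_n$. The constant case reduces to $m=1$. Indeed, $Z_m$ and $W_m$ are sums of $m$ independent copies of $Z_1$ and $W_1$, and $B(1,a)\le B(m,a)$.

\subsection{Reduction to the compound Poisson case}

Fix $n$, and suppose that $\widetilde X$ is not compound Poisson, so that $T$ is continuous. Let $\widetilde X^{(k)}$ have no drift and L\'evy measure
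\[
\nu|_{(1/k,\infty)}+k\Big(d_0+\int_{v\le1/k}v\,\nu(dv)\Big)\delta_{1/k}.
\]
It has mean one, and $h^{(k)}=h$ on $[1/k,\infty)$. Hence $|H^{(k)}-H|\le1/k$ and $B^{(k)}\to B$.

Use the same jumps larger than $1/k$ in both subordinators, and couple the delays to within $1/k$. The difference $\widetilde X^{(k)}_t-\widetilde X_t$ is a martingale with variance at most $2t/k$. So $X^{(k)}\to X$ locally uniformly in probability. By continuity of $T$, also $\|T^{(k)}-T\|_a\to0$ in probability. Similarly, $W^{(k)}-W$ can be realized as the difference of two components of range $1/k$. It tends to zero uniformly on $[0,a]$ in probability, by Lemma \ref{lemmax} i).

Choosing $k=k_n$ large enough, we obtain an admissible sequence for which $\mathcal D_n$ has changed by $o(1)$. \emph{For the rest of Section 3 all subordinators are compound Poisson.} In particular $h(0)=1$ and $Z(0)=0$.

\subsection{Many sources}

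We first need a rough bound for $Z$.

\begin{lemma}\label{lemrough}
If $g(\rho)\le1/2$, then $E\|Z\|_\rho^4\le Cm^2\rho^4$.
\end{lemma}

\noindent\textbf{Proof}. We have $\int(1-e^{-v/\rho})\,\nu(dv)\ge(1-g(\rho))/(2\rho)\ge1/(4\rho)$. Therefore
\[
P(T_\rho>t)\le P(\widetilde X_t\le\rho)\le e^{1-t/(4\rho)},
\]
and $ET_\rho^4\le C\rho^4$. By symmetrization it suffices to bound $E\|\sum_i\varepsilon_iT^i\|_\rho^4$, where the $\varepsilon_i$ are independent random signs. Condition on the $T^i$ and put $\Gamma(x)=\sum_iT^i_\rho T^i_x$. For $x\le y\le\rho$,
\[
E_\varepsilon\Big(\sum_i\varepsilon_i(T^i_y-T^i_x)\Big)^4\le3\Big(\sum_i(T^i_y-T^i_x)^2\Big)^2\le3\big(\Gamma(y)-\Gamma(x)\big)^2 .
\]
M\'oricz's inequality \cite[Thm.~1]{Mor} states that if $E(S_l-S_j)^4\le(u_{j+1}+\dots+u_l)^2$ for all $j<l\le k$, where $S_0=0$ and $u_j\ge0$, then $E\max_{j\le k}S_j^4\le C(u_1+\dots+u_k)^2$. Applied on refining partitions, it gives $E_\varepsilon\|\sum_i\varepsilon_iT^i\|_\rho^4\le C\,\Gamma(\rho)^2$. Finally, $E\,\Gamma(\rho)^2\le m^2ET_\rho^4$. \hfill$\Box$

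\medskip
Set $Z(x)=0$ for $x<0$. For $\rho>0$ put
\[
z=\|Z\|_a,\qquad w=\sup\{|Z(x)-Z(x')|:\ x,x'\le a,\ |x-x'|\le\rho\}.
\]
Split $W=U_1+U_2$, where $U_1$ and $U_2$ are the components with $J(v)=[0,v\wedge\rho)$ and $J(v)=[v\wedge\rho,v)$. The next lemma is the main step.

\begin{lemma}\label{lempath}
One can construct $Z$, $N$ and a process $\Delta$ with $E\|\Delta\|_a\le\sqrt m\,H(a)$ on one probability space, so that for every $\rho>0$, on the event $\{3z\le ma\}$,
\begin{equation}\label{path}
\|Z-W\|_a\le w+\|\Delta\|_a+2h(\rho)z+\omega(U_1,3z/m)+\omega(U_2,3z/m).
\end{equation}
\end{lemma}

\noindent\textbf{Proof}. Each subordinator $X^i$ is given by its delay and an i.i.d.\ sequence of pairs (holding time, jump). List the pairs of all $m$ sources as $(E_j,v_j)$, $j\ge1$, in increasing order of the level $s_j$ from which the jump starts. Break ties by the index of the source. The source that supplies the $j$th pair is determined by the delays and the first $j-1$ pairs. So the listed pairs are i.i.d.\ and independent of the delays. With $t_j=(E_1+\dots+E_j)/m$, the points $(t_j,v_j)$ thus form a Poisson process of intensity $m\,dt\,\nu(dv)$ on $(0,\infty)^2$. This will be the part of $N$ at positive times.

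Define $\tau(x)=x-Z(x)/m$ for $x\in\R$. For $x\ge0$ we have $m\tau(x)=\sum_iT^i_x=\sum_{s_j\le x}E_j$, and for $x<0$ we have $\tau(x)=x$. Therefore
\begin{equation}\label{clock}
s_j\le x\iff t_j\le\tau(x).
\end{equation}
The flats of each source, including $[0,X_0^i)$, partition the half line. Hence
\begin{equation}\label{tile}
mx=\sum_{i=1}^m(X_0^i\wedge x)+\sum_j\big(v_j\wedge(x-s_j)_+\big),\quad x\ge0 .
\end{equation}

In the Poisson model, the residual lengths $s+v$ of the flats that cover the origin form a Poisson process of intensity $m\bar\nu(y)\,dy$. Their number is Poisson with mean $m$, and they are distributed as independent delays. Extend $X_0^1,\dots,X_0^m$ to an infinite i.i.d.\ sequence, and take an independent Poisson variable $M$ with mean $m$. Construct $N$ at times $s\le0$ from its conditional law, given that the residual lengths are $X_0^1,\dots,X_0^M$. This part is independent of the points $(t_j,v_j)$. Put
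\[
\Delta(x)=\sum_{i=1}^M(X_0^i\wedge x)-\sum_{i=1}^m(X_0^i\wedge x).
\]
Then $E\|\Delta\|_a\le E|M-m|\,E(X_0\wedge a)\le\sqrt m\,H(a)$.

For $u>0$, let $N_u(t)=N((-u,t]\times(u,\infty))$ if $t\ge-u$, and $N_u(t)=-N((t,-u]\times(u,\infty))$ otherwise. This function is nondecreasing in $t$. By Fubini's theorem, for all real $y$,
\begin{align*}
A_1(y)&:=\int_0^\rho N_u(y-u)\,du=m(1-h(\rho))y+U_1(y),\\
A_2(y)&:=\int_\rho^\infty N_u(y-u)\,du=mh(\rho)y+U_2(y).
\end{align*}
Consider $\int_0^\infty N_u(\tau(x-u))\,du$ for $x\ge0$. A point of $N$ with $s\le0$ contributes $(s+v)_+\wedge x$. By (\ref{clock}), the point $(t_j,v_j)$ contributes $v_j\wedge(x-s_j)_+$. So (\ref{tile}) becomes
\begin{equation}\label{balance}
\int_0^\infty N_u(\tau(x-u))\,du=mx+\Delta(x).
\end{equation}

Now let $0\le x\le a$. For $u\le\rho$, the value $\tau(x-u)$ is within $w/m$ of $\tau(x)-u$. For every $u$, it is within $z/m$ of $x-u$. By (\ref{balance}) and monotonicity,
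\[
A_1\Big(\tau(x)-\frac wm\Big)+A_2\Big(x-\frac zm\Big)\le mx+\Delta(x)\le A_1\Big(\tau(x)+\frac wm\Big)+A_2\Big(x+\frac zm\Big).
\]
Insert $m\tau(x)=mx-Z(x)$ in the right-hand inequality to get
\[
Z(x)\le w+2h(\rho)z+|\Delta(x)|+U_1(\tau(x)+w/m)+U_2(x+z/m).
\]
Since $w\le2z$, both arguments are within $3z/m$ of $x$. Thus $Z(x)-W(x)$ is at most the right side of (\ref{path}). The left-hand inequality gives the same bound for $W(x)-Z(x)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop} for $m\to\infty$}. Fix $\rho$ so large that $h(\rho)\le1/8$ and $g(\rho)\le1/2$ for all $n$. We estimate the terms of (\ref{path}).

Lemma \ref{lemrough}, with $a$ in place of $\rho$, gives $Ez\le Ca\sqrt m$. So $P(3z>ma)\to0$. The same lemma and stationarity of the increments give $Ew^4\le C(a/\rho)m^2\rho^4$. By (\ref{adm}), $Ew=o(B)$.

If $B\ge a$, then $\sqrt m\,H(a)=B\sqrt{H(a)/a}$. If $B<a$, concavity gives $H(a)\le aH(B)/B=B/m$. In either case $E\|\Delta\|_a=o(B)$.

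Put $\Omega=\omega(U_1,B/m)+\omega(U_2,B/m)$. Since $B^2\le ma^2$, we have $B/m\le a/\sqrt m$. Lemma \ref{lemmax} ii) then gives $E\Omega\le CBm^{-1/8}$. By subadditivity of moduli of continuity, the last two terms of (\ref{path}) total at most $(1+3z/B)\Omega$.

Write $D=\|Z-W\|_a$, so that $z\le D+\|W\|_a$. With probability tending to one,
\[
D\le w+\|\Delta\|_a+\Omega+\big(2h(\rho)+3\Omega/B\big)\big(D+\|W\|_a\big),
\]
and the factor $2h(\rho)+3\Omega/B$ is at most $1/2$. By Lemma \ref{lemmax} iii), $E\|W\|_a\le CB$. Hence
\[
D/B\le4h(\rho)\|W\|_a/B+o_P(1),
\]
and $\limsup\mathcal D_n\le C\sup_nh_n(\rho)$. Let $\rho\to\infty$. \hfill$\Box$

\subsection{A single source}

For $m=1$ the change of clock may displace the longest flats by a distance of order $B$. We therefore couple those flats separately.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop} for $m=1$}. By (\ref{B}) and (\ref{adm}), $B\to\infty$ and $B/a\to0$. Fix $\epsilon\in\{1/2,1/3,\dots\}$, and put $R=\epsilon B$ and $\ell=\epsilon^2a$. For large $n$ we have $R\le\ell$ and, by (\ref{g}),
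\begin{equation}\label{few}
g(R)\le2B/(\epsilon a),\qquad\bar\nu(R)\le2/(\epsilon^2a).
\end{equation}

Let $N'$ be Poisson with intensity $ds\,\nu(dv)$ on $\R\times(0,R]$, and let $U$ be the component consisting of its flats. Put $\Omega=R+\omega(U,\ell)$. Lemma \ref{lemmax} ii) gives $E\Omega\le C\epsilon^{1/2}B$. Let $X'_t$ be the sum of the marks $v$ of the points of $N'$ with $0<s\le t$. The total length of these flats inside $[0,t]$, counting all points of $N'$, is
\[
A(t)=U(t)+(1-g(R))t=X'_t+\mathcal R(0)-\mathcal R(t),\qquad\mathcal R(t)=\sum_{s\le t}(s+v-t)_+ .
\]
On $[0,2a]$ we have $0\le\mathcal R(t)\le A(t+R)-A(t)\le\Omega$, so $|A-X'|\le\Omega$. Let $\widehat A$ be the linear interpolation of $A$ between the multiples of $\ell$ in $[0,2a]$. Then
\[
|\widehat A-A|\le\Omega,\qquad \eta:=\sup|\widehat A'-1|\le g(R)+\Omega/\ell=o_P(1).
\]

Independently, let $(t_j,v_j)$, $1\le j\le M$, $t_1<\dots<t_M$, be Poisson with intensity $dt\,\nu(dv)$ on $(0,2a)\times(R,\infty)$. By (\ref{few}), $M$ is stochastically bounded and $\sum_jv_j=o_P(a)$. With an independent delay $X_0$, realize the subordinator on $[0,2a]$, and an approximation of it, as
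\[
X_t=X_0+X'_t+\sum_{t_j\le t}v_j,\qquad\widehat X_t=\widehat A(t)+\sum_{t_j\le t}v_j .
\]
They differ by at most $\delta=X_0+2\Omega$, and $X_0=o_P(B)$.

We work on the event $\{\eta\le1/3,\ \delta\le a/4\}$, whose probability tends to one. There the first passage time process $\widehat T$ of $\widehat X$ is defined up to level $5a/4$ and is $2$-Lipschitz. Since $\widehat T_{x-\delta}\le T_x\le\widehat T_{x+\delta}$, we get $\|T-\widehat T\|_a\le2\delta$. The flats of $\widehat T$ start at the points $\hat s_j=\widehat A(t_j)+v_1+\dots+v_{j-1}$, and
\[
x=\widehat A(\widehat T_x)+F(x),\qquad F(x)=\sum_j\big(v_j\wedge(x-\hat s_j)_+\big).
\]
It follows that $\sup_{x\le a}|\widehat T_x-x|\le2a\eta+\sum_jv_j=o_P(a)$ and
\[
\big|x-\widehat T_x-F(x)-U(\widehat T_x)+g(R)\widehat T_x\big|\le\Omega .
\]
Using (\ref{few}) to replace $\widehat T_x$ by $x$ in the last two terms, we obtain
\begin{equation}\label{single}
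\sup_{0\le x\le a}\big|Z(x)-U(x)-F(x)+g(R)x\big|\le C\Omega+o_P(B).
\end{equation}

It remains to make the points $(\hat s_j,v_j)$ Poisson. Given $N'$, $M$ and $v_1,\dots,v_M$, the vector $(t_j)$ is uniform on the simplex $\Sigma=\{0<t_1<\dots<t_M<2a\}$. For $\eta<1$ the map $(t_j)\mapsto(\hat s_j)$ is injective, with Jacobian at least $(1-\eta)^M$. The conditional density of $(\hat s_j)$ is thus at most $(1-\eta)^{-M}/|\Sigma|$. So the common mass of this law and the uniform law on $\Sigma$ is at least $(1-\eta)^M$ times the conditional probability that $(\hat s_j)\in\Sigma$. The first factor tends to one in probability. So does the second, because $\max_j|\hat s_j-t_j|=o_P(a)$ and the $t_j$ have intensity $O(1/a)$.

By maximal coupling there is a vector $(s_j)$, conditionally uniform on $\Sigma$, which equals $(\hat s_j)$ with probability tending to one. The points $(s_j,v_j)$ form a Poisson process independent of $N'$. Complete these two processes to a Poisson measure $N$ by adding independent points. An added flat meets $[0,a]$ with probability at most $g(R)\to0$. Hence $W(x)=U(x)+F(x)-g(R)x$ on $[0,a]$ with probability tending to one. By (\ref{single}), $\limsup\mathcal D_n\le C\epsilon^{1/2}$. Let $\epsilon\to0$. \hfill$\Box$

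\section{Remaining proofs}

\subsection{The convergence criterion in Theorem \ref{thm2}}

The monotonicity properties of $\phi$ show that $G_n(1)=\phi(b)$ lies between $B/b$ and $(B/b)^2$. Concavity of $H$ gives $B(m,x_0a)\le x_0B(m,a)$ for $x_0\ge1$.

Suppose that $G_n\to G$. Then $B(m,x_0a)=O(b)$. By Proposition \ref{prop} there are couplings with $\|Z-W\|_{x_0a}/b\to0$ in probability. Lemma \ref{lemfdd}, and Lemma \ref{lemtight} with $x_0a$ in place of $a$, now give all the stated modes of convergence.

Apply this with the norming $B$, or with the norming $a$ if $B/a$ has a finite positive limit. In both cases $G_n(1)$ is bounded away from $0$ and $\infty$. Lemma \ref{lemfdd} then yields the following fact.

\begin{itemize}
\item[$(*)$] Every subsequence has a further subsequence along which $Z(a)/B$ converges in law to a variable that is not almost surely zero. The limit has positive variance if $B/a$ is bounded away from zero.
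\end{itemize}

Conversely, suppose that the finite-dimensional distributions of $Y_n$ converge. If $B/b\to\infty$ along a subsequence, then $Z(a)/B\to0$ in probability along it, contrary to $(*)$. So $G_n(1)$ is bounded. All subsequential limits of $G_n$ produce the same limit law for $Y_n$. They therefore coincide, by Lemma \ref{lemfdd}, and $G_n$ converges. \hfill$\Box$

\subsection{A subordinator that produces every limit}

The construction follows the pattern of Doeblin's universal laws \cite[XVII.9]{Feller}. Choose countably many nonzero, finitely supported measures $\Pi$ on $(0,\infty)$ such that the measures $\psi_1\Pi$ are dense among the finite measures on $[0,\infty]$. Pair each of them with each of the three cases. List these pairs so that each appears infinitely often, and let $\Pi_k$ be the measure in the $k$th pair.

Put $b_k=ka_k$, $a_k$ or $a_k/k$, according to the case, and
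\[
\nu^{(k)}(A)=\frac{b_k^2}{m_ka_kr_k^2}\,\Pi_k(A/r_k).
\]
The first moment of $\nu^{(k)}$ is at most $k^2m_k^{-1}\int v\,\Pi_k(dv)$, whatever the value of $a_k$. Starting from $m_0=1$, choose $m_k>m_{k-1}$ so that this is at most $2^{-k}/m_{k-1}$. Then choose $a_k\ge k$ so that
\[
m_ka_kb_k^{-2}\sum_{j<k}\int v^2\,\nu^{(j)}(dv)\le1/k .
\]
Let $\nu=\sum_k\nu^{(k)}$, and add a drift that makes $\mu=1$. By (\ref{psi}), the terms $j<k$ contribute at most $1/k$ to $G_k(y)$, and the terms $j>k$ at most $k2^{-k}y$. Hence $G_k(y)=\int\psi_y\,d\Pi_k+o(1)$. Every function (\ref{G}) is thus a subsequential limit of $G_k$, in each of the three cases. This completes the proof of Theorem \ref{thm2}. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

In part i), Karamata's theorem \cite[Thm.~1.5.11]{BGT} gives $H(y)\sim y^2\bar\nu(y)/(\beta(1-\beta))$. The three items fall under (F), (I) and (S), respectively. In each of them
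\[
G_n(y)\to\frac{y^{1-\beta}}{\beta(1-\beta)}=\int\psi_y\,d\Pi_\beta,
\]
up to the factor $c^\beta$ in the second item. Theorem \ref{thm2} applies.

In part ii), Theorem \ref{thm2} gives $mH(a_my)/a_m\to G(y)$. These functions are concave and $G$ is differentiable, so $mh(a_my)\to G'(y)$. If $G'=0$, the limit process is $\sigma V$.

Otherwise we use \cite[VIII.8, Lemma 3]{Feller}. It states that if $h$ is monotone, $a_m\to\infty$, and $mh(a_my)$ converges for all $y$ to a limit that is finite and positive on some interval, then $h$ is regularly varying and the limit is a power. Thus $G'(y)=\kappa y^{-\beta}$ with $\kappa>0$. Here $0\le\beta<1$, because $G'$ is nonincreasing and integrable at zero. By Karamata's theorem $H(y)\sim yh(y)/(1-\beta)$, so $G(y)=\kappa y^{1-\beta}/(1-\beta)$.

If $\beta=0$, the limit is $x(\zeta-\gamma)$ with $\gamma=\kappa$. If $\beta>0$, it is $cY_\beta(x/c)$ with $c^\beta=\kappa\beta$. In that case the monotone density theorem \cite[\S1.7]{BGT} gives $y\bar\nu(y)\sim\beta h(y)$. So $\bar\nu$ is regularly varying with index $-(1+\beta)$ and $ma_m\bar\nu(a_m)\to c^\beta$. The converse is contained in part i). \hfill$\Box$

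\subsection{Proof of Theorem \ref{thm3}}

Suppose that $Y_n-e_n$ converges in case (F) or (I). If $B/b\to\infty$ along a subsequence, then $B/a\to\infty$ and $Z(a)/B$ is asymptotically constant, contrary to $(*)$. So $G_n(1)$ is bounded. The subsequential limits of $Y_n$ differ only by deterministic functions, and hence have the same variance function $2\int_0^xG$. Thus $G_n$ converges, and so does $Y_n$. The converse is trivial.

In case (S) we truncate. Let $X^R$ be obtained from $X$ by replacing each jump $v$ by $v\wedge R$. Its mean is $\mu_R=1-h(R)$. Its equilibrium delay has tail $(h-h(R))_+/\mu_R\le h$, which is the law of $X_0$ given $X_0\le R$. We couple the delays so that $X_0^R\le X_0$, with equality if $X_0\le R$. For $R=R_n\to\infty$ these subordinators, normalized to mean one, form an admissible sequence from some index on. So Section 4.1 applies to them.

Write $S(x)=\sum_iT^i_{ax}$, and let $S^R$ be the corresponding sum for $X^R$. Then $S\le S^R$. The two agree on $[0,x_0]$ unless some source has a delay larger than $R$, or a jump larger than $R$ by time $T^i_{ax_0}$. By optional stopping and the bound $h(R)\le h(a)+a\bar\nu(R)$,
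\begin{equation}\label{trunc}
P\big(S\ne S^R\text{ on }[0,x_0]\big)\le mh(a)+(1+x_0)\,ma\bar\nu(R).
\end{equation}

\emph{Sufficiency.} Assume (\ref{cond3}). Then $b\to\infty$, since $ma\int(v/b\wedge1)^2\,\nu(dv)$ is bounded. Take $R=Kb$ with $K\ge1$ fixed. For the truncated subordinators,
\[
G_n(y)=\mu_R^{-1}\int\psi_y(v\wedge K)\,\nu_n(dv)\to\frac{\sigma^2}2+\int\psi_y(v\wedge K)\,\Pi(dv).
\]
So $(max/\mu_R-S^R(x))/b$ converges in $M_1$ to the centered L\'evy process with Gaussian coefficient $\sigma$ and the jumps of $\xi$ cut down to $K$. Moreover,
\[
\frac{ma}b\Big(\frac1{\mu_b}-\frac1{\mu_R}\Big)=\frac1{\mu_b\mu_R}\int(v\wedge K-v\wedge1)\,\nu_n(dv)\to\int(v\wedge K-v\wedge1)\,\Pi(dv).
\]
Hence $(max/\mu_b-S^R(x))/b\Rightarrow\xi^K(x)$, where $\xi^K$ is obtained from $\xi$ by replacing each jump $v$ by $v\wedge K$. As $K\to\infty$, $\xi^K=\xi$ on $[0,x_0]$ with probability tending to one. By (\ref{cond3}), the bound (\ref{trunc}) tends to zero as first $n\to\infty$ and then $K\to\infty$. This proves the asserted convergence.

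\emph{Necessity.} Suppose that $Y_n-e_n$ converges. Then $B/a\to0$. Otherwise $b=o(B)$ along a subsequence on which $B/a$ is bounded away from zero, which contradicts $(*)$. It follows that $\phi(\epsilon a)\to0$ for each $\epsilon>0$. In particular $mh(a)\le\phi(a)\to0$.

Define the continuous nonincreasing function
\[
Q(R)=maR^{-2}\int(v\wedge R)^2\,\nu(dv).
\]
By (\ref{psi}), $Q(R)\le2\phi(R)$ for $R\le a$. We claim that
\begin{equation}\label{Q}
\lim_{K\to\infty}\limsup_{n\to\infty}Q(Kb)=0 .
\end{equation}
If not, there are $0<\eta\le1/4$, a subsequence, and levels $R=R_n$ with $R/b\to\infty$ and $Q(R)=\eta$. Since $Q(\epsilon a)\to0$, we have $R/a\to0$. Also $R\to\infty$, because $ma\to\infty$.

Apply Section 4.1 to $X^R$ with the norming $R$. Here $G_n(y)=\eta/(2\mu_R)$ for all $y\ge1$, so every subsequential limit has $\gamma=0$ and $G\ne0$. Along a further subsequence, the variables
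\[
\Theta_n=(ma/\mu_R-S^R(1))/R
\]
therefore converge in law to a nondegenerate infinitely divisible variable $\Theta$ without negative jumps. Such a variable is unbounded above.

On the other hand, $b=o(R)$, so $(ma/\mu_R-S(1))/R=k_n+o_P(1)$ for some constants $k_n$. By (\ref{trunc}) and $ma\bar\nu(R)\le\eta$, this variable equals $\Theta_n$ with probability at least $1/2-o(1)$. So the $k_n$ are bounded. But $S\le S^R$ gives $\Theta_n\le k_n+o_P(1)$, and then $\Theta$ is bounded above. This contradiction proves (\ref{Q}).

For $K\ge1$ we have $\nu_n(K,\infty)\le Q(Kb)$ and $\int(v\wedge1)^2\,\nu_n(dv)\le K^2Q(Kb)$. By (\ref{Q}), the measures $(v\wedge1)^2\nu_n(dv)$ are bounded and tight on $[0,\infty)$. By the sufficiency part, each subsequential limit yields a L\'evy process that agrees in law with the limit of $Y_n-e_n$ up to a deterministic function. This determines $\sigma$ and $\Pi$, and (\ref{cond3}) follows. \hfill$\Box$

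\end{document}
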